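\documentclass[11pt]{article}
\usepackage[a4paper,centering,vscale=0.72,hscale=0.68]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\erre}{\mathbb{R}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\title{Well-posedness of SPDEs with singular drift in divergence form
  without It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Marinelli and Scarpa
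  (arXiv:1701.08326) on strong solutions to
  $du-\div\gamma(\nabla u)\,dt\ni B(t,u)\,dW$, where $\gamma$ is the
  possibly multivalued subdifferential of a superlinear convex function
  with no upper bound on its growth. Approximate and exact solutions are
  treated as solutions of the same backward difference equation. One
  inequality, obtained by squaring that equation, provides the a priori
  bounds, identifies the nonlinear term, and proves uniqueness. The only
  estimate needed from stochastic calculus is the It\^o isometry.
\end{abstract}

\section{Introduction and main result}
Let $D$ be a smooth bounded domain in $\erre^n$. This note deals with the
inclusion
\begin{equation}
  \label{eq:0}
  du(t)-\div\gamma(\nabla u(t))\,dt \ni B(t,u(t))\,dW(t),
  \qquad u(0)=u_0,
\end{equation}
in $L^2(D)$, with homogeneous Dirichlet boundary conditions. The
hypotheses are those of Marinelli and Scarpa \cite{MS}:
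(a) $\gamma=\partial k$, where $k:\erre^n\to\erre_+$ is convex, $k(0)=0$,
and
\[
  \lim_{|z|\to\infty}\frac{k(z)}{|z|}=+\infty, \qquad
  \limsup_{|z|\to\infty}\frac{k(-z)}{k(z)}<+\infty;
\]
(b) the stochastic basis $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\P)$ satisfies
the usual conditions and carries a cylindrical Wiener process $W$ on a
separable Hilbert space $H$;
(c) $B:\Omega\times[0,T]\times L^2(D)\to\cL^2$, where
$\cL^2:=\cL^2(H,L^2(D))$ is the Hilbert-Schmidt class, is measurable and
adapted when its last argument is fixed, and is $L$-Lipschitz and of
linear growth in that argument, uniformly in $(\omega,t)$.

The variational theory \cite{KR,Pard} covers \eqref{eq:0} under polynomial
growth and coercivity conditions. Without them, well-posedness was
obtained in \cite{MS1} for single-valued $\gamma$, and in \cite{MS} under
(a)--(c). The later paper \cite{MS3} adds a monotone term of order zero and
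gives more path regularity. These three works regularize the drift by
Yosida approximation and viscosity, and solve the regularized equation by
the variational theory. They then use a generalized It\^o formula for the
squared norm to identify the limit and to prove uniqueness. An It\^o
formula in Orlicz spaces is also used in \cite{GWWZ}, where the
nonlinearity may depend on time and space, but is single-valued, strictly
monotone, and of isotropic and restricted growth. The generalized formula
is the delicate step: its proof in \cite[Lemma~2.4]{MS} interchanges
$\nabla$ and $\div$ with powers of the resolvent of the Dirichlet
Laplacian, and so needs a further argument at the boundary.\footnote{If $y$
  is the first Dirichlet eigenfunction, $(I-\delta\Delta)^{-1}\nabla y$
  vanishes on $\partial D$, while $\nabla(I-\delta\Delta)^{-1}y$ does not.}

Our aim is to prove the theorem of \cite{MS} with no It\^o formula,
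classical or generalized, no maximal inequality, and no existence theory
for regularized SPDEs. We run the implicit Euler scheme on all shifted
grids at once. An exact solution satisfies the same difference equation
once its flux is averaged over one time step, so it can be compared
directly with the approximations. The comparison is
Lemma~\ref{lm:key}, which is used three times. The remaining ingredients
are two elementary deterministic lemmas, weak compactness in $L^1$, and
the contraction principle.

\medskip

The notion of solution is taken from \cite{MS}.
\begin{definition}
  \label{def:strong}
  A \emph{strong solution} to \eqref{eq:0} is a pair $(u,\eta)$ of
  measurable adapted processes, with values in $L^2(D)$ and $L^1(D)^n$
  respectively, such that
  \begin{itemize}
  \item[(i)] $u\in L^1(0,T;W^{1,1}_0(D))$ and
    $B(\cdot,u)\in L^2(0,T;\cL^2)$ almost surely;
  \item[(ii)] $\eta\in L^1(0,T;L^1(D)^n)$ almost surely, and
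    $\eta\in\gamma(\nabla u)$ a.e.\ in $Q:=\Omega\times(0,T)\times D$;
  \item[(iii)] for every $t\in[0,T]$, almost surely,
    \[
      u(t)-\div\int_0^t\eta(s)\,ds=u_0+\int_0^tB(s,u(s))\,dW(s).
    \]
  \end{itemize}
\end{definition}
The divergence is distributional, and the identity forces the term
containing it to lie in $L^2(D)$. Write $\norm{\cdot}$ for the norm of
$L^2(D)$ and $k^*(p):=\sup_z(p\cdot z-k(z))$. Let $\cK$ be the set of all
pairs $(u,\eta)$ of measurable adapted processes, with values as above,
such that
\[
  \sup_{t\leq T}\E\norm{u(t)}^2
  +\E\int_0^T\norm{u(t)}_{W^{1,1}_0(D)}\,dt
  +\int_Q\bigl(|\eta|+k(\nabla u)+k^*(\eta)\bigr)<\infty.
\]
Membership in $\cK$ does not require $\eta\in\gamma(\nabla u)$.

\begin{theorem}[{\cite[Theorem~1.2]{MS}}]
  \label{thm:main}
  For every $u_0\in L^2(\Omega,\cF_0;L^2(D))$, equation \eqref{eq:0} has a
  strong solution $(u,\eta)\in\cK$, and $u$ and $\div\eta$ are unique
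  among such solutions. The function $u:[0,T]\to L^2(\Omega;L^2(D))$ is
  weakly continuous, and the map $u_0\mapsto u$ is Lipschitz from
  $L^2(\Omega,\cF_0;L^2(D))$ to $L^\infty(0,T;L^2(\Omega;L^2(D)))$.
\end{theorem}

This is the sense in which uniqueness is proved in \cite{MS}, and it is
made explicit in \cite{MS3}. The flux $\eta$ itself is unique if $\gamma$
is single-valued, but not in general: if $k(z)=|z|+|z|^2$, $B=0$ and
$u_0=0$, then $(0,p)$ is a solution for every constant $p$ with
$|p|\leq1$.

From \cite{MS} we keep the reduction to additive noise and the use of $k$
and $k^*$ to obtain weak compactness. Time discretization of monotone
SPDEs is classical \cite{BT,GM}, squaring increments is the starting point
of the proof of It\^o's formula in \cite{KR}, and backward difference
quotients in continuous time appear in \cite{AL}. Lemma~\ref{lm:green} is
a standard approximation argument in the manner of Gossez \cite{Gos}. The
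Euler-Lagrange equation in Lemma~\ref{lm:step} is an easy case of results
in \cite{DM,KK}. Measuring errors by the defect in Young's inequality is
the idea of the Brezis-Ekeland principle \cite{BE,Ste}. What we have not
seen elsewhere is the comparison \eqref{eq:cross} of the scheme with its
own weak limit, which takes the place of the energy identity.

\section{Well-posedness of the equation with additive noise}
\label{sec:add}
In this section we solve
\begin{equation}
  \label{eq:add}
  du(t)-\div\gamma(\nabla u(t))\,dt\ni G(t)\,dW(t),\qquad u(0)=u_0.
\end{equation}
By \emph{data} we mean a pair $(u_0,G)$, where
$u_0\in L^2(\Omega,\cF_0;L^2(D))$ and
$G\in L^2(\Omega\times(0,T);\cL^2)$ is measurable and adapted.
\begin{proposition}
  \label{prop:add}
  For all data, \eqref{eq:add} has a strong solution in $\cK$. If
  $(u_i,\eta_i)\in\cK$, $i=1,2$, are strong solutions with data
  $(u_{0i},G_i)$, then $u_i:[0,T]\to L^2(\Omega;L^2(D))$ is weakly
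  continuous and, for every $t\in[0,T]$,
  \begin{equation}
    \label{eq:stab}
    \E\norm{u_1(t)-u_2(t)}^2\leq\E\norm{u_{01}-u_{02}}^2
    +\E\int_0^t\norm{G_1-G_2}^2_{\cL^2}\,ds.
  \end{equation}
\end{proposition}

We write $\ip{\cdot}{\cdot}$ for the scalar product of $L^2(D)$,
$Q_t:=\Omega\times(0,t)\times D$, and $N$ for constants independent of the
time step $h\in(0,1/2]$. By (a), $k^*$ is finite, convex, nonnegative and
superlinear. The function
\[
  g(z,p):=k(z)+k^*(p)-z\cdot p
\]
is continuous and nonnegative, and vanishes exactly when $p\in\gamma(z)$.
Since $k(-z)\leq N(1+k(z))$, Young's inequality also gives
\begin{equation}
  \label{eq:young}
  |z\cdot p|\leq N\bigl(1+k(z)+k^*(p)\bigr).
\end{equation}
We use two standard facts about functions on a finite measure space.
\begin{itemize}
\item[(W)] If $\psi:\erre^n\to\erre_+$ is convex and superlinear, then
  $z\mapsto\int\psi(z)$ is weakly lower semicontinuous on $L^1$, and every
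  sequence on which it is bounded has a weakly convergent subsequence (de
  la Vall\'ee Poussin, Dunford-Pettis).
\item[(V)] If $z_j\to z$ and $p_j\to p$ in measure, and
  $k(z_j)+k^*(p_j)$ is uniformly integrable, then
  $z_j\cdot p_j\to z\cdot p$ and $g(z_j,p_j)\to g(z,p)$ in $L^1$ (Vitali's
  theorem and \eqref{eq:young}).
\end{itemize}

\begin{lemma}
  \label{lm:green}
  Let $v\in L^2(D)\cap W^{1,1}_0(D)$ and $p\in L^1(D)^n$ satisfy
  $k(\nabla v)+k^*(p)\in L^1(D)$ and $\div p\in L^2(D)$. Then
  $\ip{\div p}{v}=-\int_Dp\cdot\nabla v$.
\end{lemma}
\begin{proof}
  The truncation of $v$ at height $j$ has gradient
  $1_{\{|v|<j\}}\nabla v$, so by \eqref{eq:young} and dominated
  convergence we may assume that $v$ is bounded. By a partition of unity
  it is enough to prove the formula for $w:=\theta v$, extended by zero,
  where $\theta$ is smooth, has small support, and $0\leq\theta\leq1/2$.
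  By convexity,
  $k(\nabla w)\leq\frac12k(\nabla v)+\frac12k(2v\nabla\theta)$, which is
  integrable. Choose mollifiers $\rho_\delta$ such that
  $w_\delta:=\rho_\delta*w\in C_c^\infty(D)$ for small $\delta$; if the
  support of $\theta$ meets $\partial D$, take the kernel supported near an
  inward normal vector. The formula holds for $w_\delta$, and
  $w_\delta\to w$ in $L^2\cap W^{1,1}$. By Jensen's inequality
  $k(\nabla w_\delta)\leq\rho_\delta*k(\nabla w)$, which converges in
  $L^1$. Hence (V) applies.
\end{proof}

Set $M(t):=\int_0^tG\,dW$. For $t<0$ we put $u(t):=u_0$, and we let
$\eta$, $G$ and $M$ vanish. Consider the linear equation
\begin{equation}
  \label{eq:lin}
  u(t)-\div\int_0^t\eta(s)\,ds=u_0+M(t)
\end{equation}
and the difference equation
\begin{equation}
  \label{eq:diff}
  u(t)-h\div\eta(t)=u(t-h)+M(t)-M(t-h),
\end{equation}
both required to hold almost surely for each $t\in(0,T]$. They are linked
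by the average $S_h\eta(t):=h^{-1}\int_{t-h}^t\eta(s)\,ds$:
\begin{center}
  \emph{if $(u,\eta)\in\cK$ solves \eqref{eq:lin}, then
    $(u,S_h\eta)\in\cK$ solves \eqref{eq:diff} with the same data.}
\end{center}
Indeed, it suffices to subtract \eqref{eq:lin} at time $t-h$ from
\eqref{eq:lin} at time $t$, and to note that
$k^*(S_h\eta)\leq S_hk^*(\eta)$ by Jensen's inequality. As $S_h$ converges
strongly to the identity in $L^1(Q)$, we also have, along any sequence
$h\to0$,
\begin{equation}
  \label{eq:stek}
  S_h\eta\to\eta\ \text{ in }L^1(Q),\qquad
  k^*(S_h\eta)\ \text{ is uniformly integrable.}
\end{equation}

\begin{lemma}
  \label{lm:key}
  Let $(u_i,\eta_i)\in\cK$, $i=1,2$, solve \eqref{eq:diff} with data
  $(u_{0i},G_i)$. Then, for every $t\in(0,T]$,
  \begin{multline*}
    \frac1h\int_{t-h}^t\E\norm{u_1-u_2}^2\,ds
    +2\int_{Q_t}(\eta_1-\eta_2)\cdot\nabla(u_1-u_2)\\
    \leq\E\norm{u_{01}-u_{02}}^2
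    +\E\int_0^t\norm{G_1-G_2}^2_{\cL^2}\,ds.
  \end{multline*}
\end{lemma}
\begin{proof}
  Put $y:=u_1-u_2$, $\zeta:=\eta_1-\eta_2$ and $C:=G_1-G_2$. For a.e.\
  $s$, almost surely, $\div\eta_j(s)\in L^2(D)$ by \eqref{eq:diff}, so
  Lemma~\ref{lm:green} applies to the four pairs $(u_i(s),\eta_j(s))$.
  Therefore
  \[
    \norm{y(s)}^2+2h\int_D\zeta(s)\cdot\nabla y(s)
    \leq\norm{y(s)-h\div\zeta(s)}^2
    =\Bigl\lVert y(s-h)+\int_{s-h}^sC\,dW\Bigr\rVert^2.
  \]
  Since $y$ is adapted, the right-hand side has expectation
  $\E\norm{y(s-h)}^2+\E\int_{s-h}^s\norm{C}^2_{\cL^2}$ by the It\^o
  isometry. Take expectations, integrate over $s\in(0,t)$, and divide
  by~$h$.
\end{proof}

Next we perform one step of the scheme, with a small error in the relation
$p\in\gamma(\nabla v)$. Let $k_h:=\rho_h*k$, where $\rho_h$ is now an even
mollifier supported in $\{|z|\leq h\}$, and let $c:=\max_{|z|\leq1}k(z)$.
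The function $k_h$ is smooth and convex, and convexity of $k$ gives
$k\leq k_h$ and $k_h((1-h)z')\leq(1-h)k(z')+hc$. Thus, if
$p=\nabla k_h(z)$,
\[
  k(z)+p\cdot\bigl((1-h)z'-z\bigr)\leq k_h((1-h)z')\leq(1-h)k(z')+hc
  \qquad\forall z'\in\erre^n.
\]
Optimizing over $z'$ we get
\begin{equation}
  \label{eq:gap}
  k(z)+(1-h)k^*(p)\leq z\cdot p+hc,
  \quad\text{that is,}\quad g(z,p)\leq h\bigl(k^*(p)+c\bigr).
\end{equation}

\begin{lemma}
  \label{lm:step}
  There is a continuous map $R_h:L^2(D)\to L^2(D)$ such that, for every
  $f$, the functions $v:=R_hf$ and $p:=\nabla k_h(\nabla v)$ belong to
  $W^{1,1}_0(D)$ and $L^1(D)^n$, and
  \[
    v-h\div p=f,\qquad
    \norm{v}^2+h\int_D\bigl(k(\nabla v)+k^*(p)\bigr)\leq\norm{f}^2+c|D|.
  \]
\end{lemma}
\begin{proof}
  The functional $v\mapsto h\int_Dk_h(\nabla v)$, set equal to $+\infty$
  outside $W^{1,1}_0(D)$, is proper, convex and, by (W), lower
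  semicontinuous on $L^2(D)$. Its sum with $\frac12\norm{v-f}^2$ therefore
  has a unique minimizer $v=R_hf$, which is a $1$-Lipschitz function of
  $f$ \cite{Mor}. Compare $v$ with $v+s(\varphi-v)$, where
  $\varphi\in C_c^\infty(D)$ and $0<s\leq1$. The difference quotients of
  $k_h$ are integrable for $s=1$ and decrease to
  $p\cdot\nabla(\varphi-v)$ as $s\downarrow0$. By monotone convergence this
  limit is integrable and
  \[
    \ip{v-f}{\varphi-v}+h\int_Dp\cdot\nabla(\varphi-v)\geq0.
  \]
  The choice $\varphi=0$, together with \eqref{eq:gap}, gives the estimate,
  and hence $p\in L^1(D)^n$. The left-hand side is a nonnegative affine
  function of $\varphi$, so its linear part vanishes. This means that
  $v-h\div p=f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
  \emph{Approximation.} Starting from $u_h(t):=u_0$ for $t\leq0$, define
  \[
    u_h(t):=R_h\bigl(u_h(t-h)+M(t)-M(t-h)\bigr),\qquad
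    \eta_h(t):=\nabla k_h(\nabla u_h(t))
  \]
  successively on $(0,h]$, $(h,2h]$, and so on. The process $u_h$ is
  adapted and left-continuous, hence predictable, and so are $\nabla u_h$
  (by Pettis' theorem) and $\eta_h$. By Lemma~\ref{lm:step} and induction,
  $(u_h,\eta_h)$ belongs to $\cK$ and solves \eqref{eq:diff}. Comparing it
  with the zero pair in Lemma~\ref{lm:key}, and using \eqref{eq:gap}, we
  obtain
  \begin{equation}
    \label{eq:bound}
    \begin{gathered}
      \sup_{0<t\leq T}\frac1h\int_{t-h}^t\E\norm{u_h}^2\,ds
      +\int_Q\bigl(k(\nabla u_h)+k^*(\eta_h)\bigr)\leq N,\\
      \int_Qg(\nabla u_h,\eta_h)\leq Nh.
    \end{gathered}
  \end{equation}
  In particular $(u_h)$ is bounded in $L^2(Q)$. By (W), along a sequence
  $h\to0$,
  \[
    u_h\rightharpoonup u\ \text{ in }L^2(Q),\qquad
    \nabla u_h\rightharpoonup\nabla u,\quad
    \eta_h\rightharpoonup\eta\ \text{ in }L^1(Q),
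  \]
  and $k(\nabla u)+k^*(\eta)\in L^1(Q)$. As closed subspaces are weakly
  closed, $\eta$ is predictable and
  $u\in L^1(\Omega\times(0,T);W^{1,1}_0(D))$.

  \smallskip

  \emph{The linear equation.} Integrating \eqref{eq:diff} over $(0,t)$ and
  dividing by $h$ gives
  \[
    S_hu_h(t)-\div\int_0^t\eta_h(s)\,ds=u_0+S_hM(t),
  \]
  and $\E\norm{S_hu_h(t)}^2\leq N$ by \eqref{eq:bound}. In $L^2(Q)$ we have
  $S_hM\to M$, and also $S_hu_h\rightharpoonup u$, because the adjoint
  averages converge strongly to the identity. Hence \eqref{eq:lin} and the
  bound $\E\norm{u(t)}^2\leq N$ hold for a.e.\ $t$. Now use \eqref{eq:lin}
  to define $u(t)$ for every $t$. This version is adapted and has
  continuous paths in $H^{-m}(D)$, for $m>n/2+1$. Since $\norm{\cdot}$ is
  lower semicontinuous on $H^{-m}(D)$, Fatou's lemma extends the bound to
  every $t$. Setting $u:=0$ wherever it falls outside $L^2(D)$, we get a
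  predictable $L^2(D)$-valued process such that $(u,\eta)\in\cK$ solves
  \eqref{eq:lin}.

  \smallskip

  \emph{The inclusion $\eta\in\gamma(\nabla u)$.} The pairs $(u_h,\eta_h)$
  and $(u,S_h\eta)$ solve \eqref{eq:diff} with the same data, so
  Lemma~\ref{lm:key} gives
  $\int_Q(\eta_h-S_h\eta)\cdot\nabla(u_h-u)\leq0$. By the definition of
  $g$, this is the same as
  \begin{equation}
    \label{eq:cross}
    \int_Q\bigl(g(\nabla u_h,S_h\eta)+g(\nabla u,\eta_h)\bigr)
    \leq\int_Q\bigl(g(\nabla u_h,\eta_h)+g(\nabla u,S_h\eta)\bigr).
  \end{equation}
  By \eqref{eq:bound}, \eqref{eq:stek} and (V), the right-hand side tends
  to $I:=\int_Qg(\nabla u,\eta)<\infty$. Pass to a subsequence along which
  $S_h\eta\to\eta$ a.e. Egorov's theorem provides sets $A\subset Q$, with
  complement of arbitrarily small measure, on which this convergence is
  uniform and $\nabla u$ and $\eta$ are bounded. Since $g\geq0$, we may
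  replace $Q$ by $A$ on the left-hand side of \eqref{eq:cross}. Both
  $\int_A\nabla u_h\cdot S_h\eta$ and $\int_A\nabla u\cdot\eta_h$ tend to
  $\int_A\nabla u\cdot\eta$, and the integrals of $k$ and $k^*$ are lower
  semicontinuous by (W). Therefore $2\int_Ag(\nabla u,\eta)\leq I$. Letting
  $A$ exhaust $Q$ gives $2I\leq I$. Thus $g(\nabla u,\eta)=0$ a.e., and
  $(u,\eta)$ is a strong solution.

  \smallskip

  \emph{Weak continuity and stability.} Let $(u_i,\eta_i)\in\cK$ be any
  strong solutions. By \eqref{eq:lin},
  $t\mapsto\E\xi\ip{u_i(t)}{\varphi}$ is continuous for all
  $\xi\in L^\infty(\Omega)$ and $\varphi\in C_c^\infty(D)$. Being bounded
  in $L^2(\Omega;L^2(D))$, the function $u_i$ is then weakly continuous,
  and so $t\mapsto\E\norm{u_1(t)-u_2(t)}^2$ is lower semicontinuous. Apply
  Lemma~\ref{lm:key} to the pairs $(u_i,S_h\eta_i)$ and let $h\to0$. The
  first term has lower limit at least $\E\norm{u_1(t)-u_2(t)}^2$. By
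  \eqref{eq:stek} and (V), the second tends to
  $2\int_{Q_t}(\eta_1-\eta_2)\cdot\nabla(u_1-u_2)$, which is nonnegative
  because $\gamma$ is monotone. This proves \eqref{eq:stab}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $X$ be the space of predictable processes in
$L^2(\Omega\times(0,T);L^2(D))$, with the norm
$(\int_0^Te^{-\alpha t}\E\norm{v(t)}^2\,dt)^{1/2}$, where $\alpha>L^2$.
For $v\in X$, let $\Gamma v\in X$ be the first component of the solution
to \eqref{eq:add} with data $(u_0,B(\cdot,v))$. By \eqref{eq:stab},
\[
  \E\norm{\Gamma v_1(t)-\Gamma v_2(t)}^2
  \leq L^2\int_0^t\E\norm{v_1(s)-v_2(s)}^2\,ds.
\]
Multiplying by $e^{-\alpha t}$ and integrating shows that $\Gamma$ has
Lipschitz constant at most $L/\sqrt{\alpha}<1$. Its fixed point, with the
corresponding flux, is a strong solution to \eqref{eq:0} in $\cK$.

Conversely, every strong solution $(u,\eta)\in\cK$ to \eqref{eq:0} solves
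\eqref{eq:add} with $G=B(\cdot,u)$, so $u$ is weakly continuous. For two
such solutions, \eqref{eq:stab} and Gronwall's lemma give
\[
  \E\norm{u_1(t)-u_2(t)}^2\leq e^{L^2t}\E\norm{u_{01}-u_{02}}^2
  \qquad\forall t\in[0,T].
\]
This proves the Lipschitz dependence on $u_0$ and the uniqueness of $u$.
The uniqueness of $\div\eta$ follows from
Definition~\ref{def:strong}(iii). \qed

\medskip

\noindent\emph{Remark.} For the solution constructed above, the null set
in Definition~\ref{def:strong}(iii) can be taken independent of $t$. Put
$G:=B(\cdot,u)$, and let $s<T$ and $A\in\cF_s$. Since $0\in\gamma(0)$, the
pair $(1_Au,1_A\eta)$ solves \eqref{eq:add} on $[s,T]$ with data
$(1_Au(s),1_AG)$. Comparing it with the zero solution in \eqref{eq:stab}
shows that $\norm{u(t)}^2-\int_0^t\norm{G}^2_{\cL^2}$ is a
supermartingale, hence almost surely bounded on the rational times. Almost
every path of the $H^{-m}(D)$-continuous version of $u$ is therefore
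bounded, and thus weakly continuous, in $L^2(D)$, and satisfies (iii) for
all $t$.

\begin{thebibliography}{99}
\small

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear
    elliptic-parabolic differential equations}, Math. Z. \textbf{183}
  (1983), 311--341.

\bibitem{BT} A.~Bensoussan and R.~Temam, \emph{\'Equations aux
    d\'eriv\'ees partielles stochastiques non lin\'eaires~I}, Israel J.
  Math. \textbf{11} (1972), 95--129.

\bibitem{BE} H.~Brezis and I.~Ekeland, \emph{Un principe variationnel
    associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant
    du temps}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{282} (1976),
  A971--A974.

\bibitem{DM} M.~Degiovanni and M.~Marzocchi, \emph{On the Euler-Lagrange
    equation for functionals of the calculus of variations without upper
    growth conditions}, SIAM J. Control Optim. \textbf{48} (2009),
  2857--2870.

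\bibitem{Gos} J.-P. Gossez, \emph{Some approximation properties in
    Orlicz-Sobolev spaces}, Studia Math. \textbf{74} (1982), 17--24.

\bibitem{GWWZ} P.~Gwiazda, J.~Wo\'znicki, A.~Wr\'oblewska-Kami\'nska, and
  A.~Zimmermann, \emph{Stochastic parabolic equations in Musielak-Orlicz
    spaces with discontinuous in time $N$-function}, arXiv:2506.13305.

\bibitem{GM} I.~Gy\"ongy and A.~Millet, \emph{On discretization schemes for
    stochastic evolution equations}, Potential Anal. \textbf{23} (2005),
  99--134.

\bibitem{KK} L.~Koch and J.~Kristensen, \emph{On the validity of the
    Euler-Lagrange system without growth assumptions}, arXiv:2203.00333.

\bibitem{KR} N.~V. Krylov and B.~L. Rozovski\u{\i}, \emph{Stochastic
    evolution equations}, J. Soviet Math. \textbf{16} (1981), 1233--1277.

\bibitem{MS} C.~Marinelli and L.~Scarpa, \emph{On the well-posedness of
    SPDEs with singular drift in divergence form}, arXiv:1701.08326,
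  version of January 2017.

\bibitem{MS1} C.~Marinelli and L.~Scarpa, \emph{Strong solutions to SPDEs
    with monotone drift in divergence form}, Stoch. PDE: Anal. Comp.
  \textbf{6} (2018), 364--396, arXiv:1612.08260.

\bibitem{MS3} C.~Marinelli and L.~Scarpa, \emph{A note on doubly nonlinear
    SPDEs with singular drift in divergence form}, Rend. Lincei Mat. Appl.
  \textbf{29} (2018), 619--633, arXiv:1712.05595.

\bibitem{Mor} J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace
    hilbertien}, Bull. Soc. Math. France \textbf{93} (1965), 273--299.

\bibitem{Pard} E.~Pardoux, \emph{\'Equations aux d\'eriv\'ees partielles
    stochastiques non lin\'eaires monotones}, Th\`ese, Universit\'e Paris
  XI, 1975.

\bibitem{Ste} U.~Stefanelli, \emph{The discrete Brezis-Ekeland principle},
  J. Convex Anal. \textbf{16} (2009), 71--87.

\end{thebibliography}

\end{document}
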